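\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=23truemm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\K{\mathbb K}
\def\SL{\mathrm{SL}}\def\vol{\mathrm{vol}}\def\one{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Complete solutions and the maximal energy\\ of cyclic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai--Li conjectured that the Hitchin section has the largest energy density, and hence the largest energy, in its Hitchin fiber. They verified this for cyclic $\SL(r,\R)$-Higgs bundles with $r\leq4$. We prove the statement about the energy for all cyclic $\SL(r,\C)$-Higgs bundles of every rank $r$, and the statement about the energy density for all cyclic $\SL(r,\R)$-Higgs bundles of every even rank. In both cases we determine when equality holds. Both results are extremal properties of the complete solutions of Li--Mochizuki and Miyatake. They hold for arbitrary subharmonic weight functions, and the second holds on non-compact Riemann surfaces as well. We also show that Miyatake's free energy is a decreasing function of the weight in every rank.
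\end{abstract}

{\small\textbf{MSC---} 53C07, 35J47, 31A05}

\section{Introduction and main theorems}

Li--Mochizuki \cite{LM} attached a distinguished solution of the Toda equation, the complete solution, to a holomorphic $r$-differential on a Riemann surface $X$. Miyatake \cite{Miy3} did the same for a subharmonic weight function $\varphi$. For $r=2$ and $\varphi\equiv-\infty$ one obtains the Poincar\'e metric, which is extremal by the Ahlfors--Schwarz lemma. The aim of this paper is to prove that complete solutions of higher rank are extremal for the energy.

The question comes from the Hitchin fibration. Let $X$ be compact of genus at least $2$. Dai--Li \cite{DL2} conjectured that a Higgs bundle in the Hitchin section has larger energy density than any other in its fiber; see \cite{Li1} for the formulation over $\SL(r,\C)$. As they point out, the Hitchin section would then maximize the energy $\|\theta\|^2_{L^2}$, that is, Hitchin's Morse function, on each fiber. Domination was proved in rank $2$ by Deroin--Tholozan \cite{DT}, for nilpotent Higgs fields by Li \cite{Li2}, and for the fibers through the Fuchsian locus by Dai--Li \cite{DL3}.

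Here we consider cyclic Higgs bundles in the general sense of \cite{DL2}:
\begin{align}
E=\bigoplus_{j\in\Z/r}L_j,\qquad \theta=(\gamma_j:L_j\to L_{j+1}\otimes K_X)_{j\in\Z/r},\qquad \det E\simeq\mathcal O_X,\label{cycH}
\end{align}
where the $L_j$ are line bundles. Set $q\coloneqq\gamma_1\cdots\gamma_r\in H^0(K_X^r)$. The fiber of $(E,\theta)$ meets the Hitchin section at the Higgs bundle $(\K_r,\Phi(q))$ given by $L_j=K_X^{(r+1-2j)/2}$, $\gamma_1=\dots=\gamma_{r-1}=1$ and $\gamma_r=q$. The other cyclic Higgs bundles in this fiber arise by distributing the zeros of $q$ among the $\gamma_j$. Dai--Li \cite[Theorem 6.2]{DL2} proved their conjecture for cyclic $\SL(r,\R)$-Higgs bundles with $r=2,3,4$.

The squared norms $G_j=|\gamma_j|^2$ for a diagonal harmonic metric are possibly degenerate metrics on $T_X$. They satisfy
\begin{align}
\partial_z\partial_{\bar z}\log G_j\geq 2G_j-G_{j-1}-G_{j+1}\qquad(j\in\Z/r).\label{sys}
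\end{align}
We call any solution $G$ of \eqref{sys} a \emph{cyclic system} (Definition \ref{defsys}). The geometric mean of its components defines a subharmonic weight function $\varphi_G$. We call $G$ \emph{real} if $G_j=G_{-j}$ for all $j$, and we call $(G_{j+k})_j$ a \emph{rotation} of $G$. The complete solution $H=(H_j)$ associated with $\varphi$ is a real cyclic system of weight $\varphi$. Whenever we speak of it, we assume that $\varphi\not\equiv-\infty$ or that $X$ is hyperbolic. The main results are the following.

\begin{theo}\label{T1}
Let $X$ be compact of genus at least $2$ and let $r\geq2$. Let $G$ be a cyclic system of rank $r$ and let $H$ be the complete solution associated with $\varphi_G$. Then
\[
\int_X\sum_j\vol(G_j)\leq\int_X\sum_j\vol(H_j),
\]
with equality if and only if $G$ is a rotation of $H$.
\end{theo}

We write $G\prec H$ if, at every point and for every $s=1,\dots,r$, the product of the $s$ largest components of $G$ is at most the product of the $s$ largest components of $H$.

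\begin{theo}\label{T2}
Let $X$ be any Riemann surface and let $r$ be even. Let $H$ be the complete solution associated with $\varphi$, and let $G$ be a real cyclic system with $\varphi_G\leq\varphi$. Then $G\prec H$. Unless $G$ is a rotation of $H$, we have $\sum_jG_j^\beta<\sum_jH_j^\beta$ at every point and for every $\beta>0$.
\end{theo}

\begin{cor}\label{C}
Let $X$ be compact of genus at least $2$. Let $(E,\theta)$ be a stable cyclic Higgs bundle \eqref{cycH} that is not isomorphic to $(\K_r,\Phi(q))$ twisted by a line bundle. With respect to the harmonic metrics, the following hold.
\begin{enumerate}[(i)]
\item $\|\theta\|_{L^2}<\|\Phi(q)\|_{L^2}$.
\item If $r$ is even and $(E,\theta)$ is a cyclic $\SL(r,\R)$-Higgs bundle, then $|\theta|<|\Phi(q)|$ at every point.
\end{enumerate}
\end{cor}

For $r\geq3$ the associated harmonic maps are branched minimal immersions, so (i) compares their areas and (ii) their induced metrics. We do not prove the pointwise inequality in odd rank or without reality, and we make no claim about Higgs bundles that are not cyclic.

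The method of Theorem \ref{T2} also applies to Miyatake's free energy $F$ and probabilities $p_j$, which are recalled in Section \ref{secF}.

\begin{theo}\label{T3}
Let $X$ be any Riemann surface and let $r\geq2$. Let $H'$ and $H$ be the complete solutions associated with weights $\varphi'\leq\varphi$.
\begin{enumerate}[(i)]
\item We have $H'\prec H$. If $\varphi'\neq\varphi$, then $F(\beta,\varphi)<F(\beta,\varphi')$ everywhere for all $\beta>0$.
\item Suppose that $\varphi'=\varphi+\chi$ with $\chi\leq0$ subharmonic and $\varphi'\not\equiv-\infty$. Then $e^\chi H\prec H'$. On the set $\{\varphi'>-\infty\}$ we have $F(\beta,\varphi')-F(\beta,\varphi)\leq\varphi-\varphi'$ for all $\beta>0$, and $\prod_jp_j(\beta,\varphi')\leq\prod_jp_j(\beta,\varphi)$ for all $\beta\in\R$.
\end{enumerate}
\end{theo}

In \cite{Miy2}, the monotonicity of $F$ in (i) was obtained for $r=2,3$. For larger $r$ it was obtained under the hypothesis of (ii) and a further completeness hypothesis, together with the upper bound $r(\varphi-\varphi')+\beta^{-1}\log r$.

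The proofs use rearrangement in the index $j$. For Theorem \ref{T2} we apply a maximum principle to the sums of the largest $\log G_j$, in the spirit of Talenti's comparison theorem \cite{Tal} and Baernstein's star function \cite{Bae}. Without reality this argument breaks down, because the nonlinearity is convex and the diffusion in $j$ is nonlocal. V\'azquez--Volzone \cite{VV} found a similar obstruction for the fractional porous medium equation. For Theorem \ref{T1} we therefore do not rearrange $G$. We solve the adjoint of the linearized equation at $G$, and at each point we permute the components of $H$ into the order of this adjoint solution. The resulting error term has a sign, by an infinitesimal form of the Dai--Li monotonicity theorem along the $\C^*$-flow \cite[Theorem 1.1]{DL2}. That theorem extends to other simple groups \cite{ST}, but not to all Higgs bundles \cite{Hu}.

Section \ref{S2} fixes notation and states the results that we quote. Section \ref{S3} contains the proofs.

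\section{Background}\label{S2}

Throughout, $X$ is connected and $n\coloneqq\lfloor r/2\rfloor$. In a local coordinate $z$ we set $\square\coloneqq\partial_z\partial_{\bar z}$ and identify a metric $G$ on $T_X$ with the function $G(\partial_z,\partial_z)$. Thus $\vol(G)=\sqrt{-1}\,G\,dz\wedge d\bar z$. Differential inequalities are meant in the sense of distributions. For $a\in\R^{\Z/r}$ we set
\[
(Aa)_j\coloneqq2a_j-a_{j-1}-a_{j+1}.
\]
The matrix $A$ is symmetric and positive semidefinite, and its kernel is spanned by $\one=(1,\dots,1)$.

A function is \emph{quasi-subharmonic} if it is locally the sum of a smooth function and a subharmonic function that is not identically $-\infty$. An inequality between two such functions holds everywhere as soon as it holds almost everywhere.

\subsection{Complete solutions}

Fix a smooth metric $H_*$ on $T_X$. A \emph{subharmonic weight function} is a function $\varphi$ such that $\log(e^\varphi H_*)$ is subharmonic in each coordinate. We allow $\varphi\equiv-\infty$. A \emph{complete solution} associated with $\varphi$ consists of complete continuous metrics $H_1,\dots,H_{r-1}$ on $T_X$ such that
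\begin{align}
\square\log H_j=(AH)_j\quad(1\leq j\leq r-1),\qquad\text{where } H_0\coloneqq\frac{(e^\varphi H_*)^r}{H_1\cdots H_{r-1}}.\label{toda}
\end{align}

\begin{theo}[{\cite[Theorems 1, 2 and Corollary 37]{Miy3}}, extending \cite{LM}]\label{known}
Suppose that $\varphi\not\equiv-\infty$ or that $X$ is hyperbolic. Then there is exactly one complete solution associated with $\varphi$. It satisfies $H_j=H_{r-j}$, and $H_i/H_j$ is bounded for $1\leq i,j\leq r-1$.
\end{theo}

For $\varphi\equiv-\infty$ we have $H_j=j(r-j)H_{\rm hyp}$, where $H_{\rm hyp}$ is the complete solution of $\square\log H_{\rm hyp}=2H_{\rm hyp}$. In all cases $\square\log H_1\leq2H_1$, so the curvature of $H_1$ is bounded below. The next statement is therefore a special case of \cite[Proposition 24]{Miy3}.

\begin{prop}\label{KO}
If $u\geq0$ is locally bounded and $\square u\geq cH_1u^2$ for a constant $c>0$, then $u$ is essentially bounded.
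\end{prop}

\subsection{Cyclic systems}

\begin{defi}\label{defsys}
A \emph{cyclic system} of rank $r$ is a tuple $G=(G_j)_{j\in\Z/r}$ of possibly degenerate metrics on $T_X$ such that, for each $j$, either $G_j\equiv0$, or $\log G_j$ is quasi-subharmonic and
\[
\mu_j\coloneqq\square\log G_j-(AG)_j\geq0.
\]
Its \emph{weight} $\varphi_G$ is defined by $(e^{\varphi_G}H_*)^r=\prod_jG_j$.
\end{defi}

The $G_j$ are locally bounded. Since $\sum_j(AG)_j=0$, the function $\varphi_G$ is a subharmonic weight function. A complete solution is a cyclic system with $\mu_j=0$ for $j\neq0$.

\begin{ex}\label{exH}
Let $h=(h_j)$ be a diagonal harmonic metric on \eqref{cycH}, and set $G_j\coloneqq|\gamma_j|^2h_j^{-1}h_{j+1}$. The Hitchin equation reads $\square\log h_j=G_{j-1}-G_j$. Hence $G$ is a cyclic system with $\mu_j=\square\log|\gamma_j|^2$ and $\prod_jG_j=|q|^2$. Moreover $|\theta|^2=\sum_jG_j$.

If $X$ is compact and $(E,\theta)$ is stable, then the harmonic metric is diagonal. Stability is automatic when $q\neq0$. A \emph{cyclic $\SL(r,\R)$-Higgs bundle} is one with $L_{r+1-j}=L_j^{-1}$ and $\gamma_{r-j}=\gamma_j$. In that case $h_{r+1-j}=h_j^{-1}$, so $G$ is real. See \cite{Bar} and \cite[Section 2]{DL2} for these facts.
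\end{ex}

\subsection{Majorization and free energy}\label{secF}

At a point of $X$, we denote the components of $G$ and $H$ in decreasing order by
\[
\sigma_1\geq\dots\geq\sigma_r\qquad\text{and}\qquad\eta_1\geq\dots\geq\eta_r.
\]
We use the conventions $\sigma_0\coloneqq\sigma_1$ and $\sigma_{r+1}\coloneqq\sigma_r$, and likewise for $\eta$. Set $\Pi_s(G)\coloneqq\sigma_1\cdots\sigma_s$ and $\Pi_0(G)\coloneqq1$. For $S\subseteq\Z/r$ set $G_S\coloneqq\prod_{j\in S}G_j$. The following is classical.

\begin{lemm}\label{weyl}
Suppose that $\Pi_s(G)\leq\Pi_s(H)$ for all $s$, and let $\beta>0$. Then $\sum\sigma_i^\beta\leq\sum\eta_i^\beta$, with equality only if $\sigma=\eta$. If also $\Pi_r(G)=\Pi_r(H)>0$, the inequality holds for all real $\beta$.
\end{lemm}
\begin{proof}
We may take $\beta=1$. Let $k$ be the number of nonzero $\sigma_i$, so that $\eta_i>0$ for $i\leq k$. Then
\[
\sum_{i\leq k}(\sigma_i-\eta_i)\leq\sum_{i\leq k}\sigma_i\log(\sigma_i/\eta_i)\leq0.
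\]
The second inequality is summation by parts, and the first is strict unless $\sigma_i=\eta_i$ for $i\leq k$. This proves the first assertion. For the last one, apply it to the reciprocals.
\end{proof}

For the complete solution associated with $\varphi$, Miyatake \cite{Miy1,Miy2} defines
\[
p_j(\beta,\varphi)\coloneqq\frac{H_j^\beta}{\sum_iH_i^\beta},\qquad F(\beta,\varphi)\coloneqq-\frac1\beta\log\sum_j(H_j/H_*)^\beta .
\]

\section{Proof}\label{S3}

\subsection{Preliminaries on maximum principles}

The first lemma is a form of Kato's inequality.

\begin{lemm}\label{kato}
Let $f_i$, $c_i$ $(1\leq i\leq N)$ and $c$ be locally integrable functions with $\square f_i\geq c_i$, and set $f\coloneqq\max_if_i$. If $c_i\geq c$ almost everywhere on $\{f_i=f\}$ for each $i$, then $\square f\geq c$.
\end{lemm}
\begin{proof}
For $t>0$ set $f^t\coloneqq t^{-1}\log\sum_ie^{tf_i}$ and $w_i^t\coloneqq e^{t(f_i-f^t)}\in[0,1]$. If the $f_i$ are smooth, convexity gives $\square f^t\geq\sum_iw^t_ic_i$. The general case of this inequality follows by mollification. As $t\to\infty$, $f^t\to f$ uniformly, and the right-hand side converges in $L^1_{\rm loc}$ to the mean of the $c_i$ over the maximizing indices.
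\end{proof}

\begin{lemm}\label{liou}
If $u\geq0$ is locally bounded and $\square u\geq cH_1(u+u^2)$ for a constant $c>0$, then $u=0$ almost everywhere.
\end{lemm}
\begin{proof}
Take the subharmonic representative of $u$. By Proposition \ref{KO}, $M\coloneqq\sup u$ is finite. Suppose that $M>0$. Then $u$ is not constant, so it stays away from $M$ on compact sets. The function $\rho(t)\coloneqq t/(M-t)$ is convex and increasing on $[0,M)$, and $t\rho'(t)\geq\rho(t)^2$. Mollifying $u$, we obtain
\[
\square\rho(u)\geq cH_1u\rho'(u)\geq cH_1\rho(u)^2.
\]
Since $\rho(u)$ is unbounded, this contradicts Proposition \ref{KO}.
\end{proof}

\begin{lemm}\label{strong}
Let $f\leq0$ be quasi-subharmonic on $X$, and suppose that locally $\square f\geq Cf$ for a constant $C>0$. If $f$ vanishes at one point, then $f\equiv0$.
\end{lemm}
\begin{proof}
The zero set of $f$ is closed by upper semicontinuity. For small $|t|$, the function $f(z)\cos(2\sqrt C\,t)$ is nonpositive and subharmonic in three real variables. By the mean value inequality, the zero set is also open.
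\end{proof}

\subsection{Preliminaries on linear algebra}

Regard $\Z/r$ as a cycle with the $r$ edges $(j,j+1)$. Then $\ip f{Ag}=\sum_j(f_j-f_{j+1})(g_j-g_{j+1})$. Hence, if one of the sets $S,T\subseteq\Z/r$ contains the other, then
\[
e(S,T)\coloneqq\ip{\one_S}{A\one_T}
\]
is the number of their common boundary edges.

List the elements of $\Z/r$ as $n,n+1,n-1,n+2,n-2,\dots$. The last one is $0$. Let $J_s$ be the arc formed by the first $s$ elements. For $f\in\R^{\Z/r}$, let $f^*$ be the permutation of $f$ that is nonincreasing along this list. In particular $f_0^*=\min_jf_j$. The next lemma is a discrete P\'olya--Szeg\H o inequality of a classical type (cf.\ \cite[Chapter X]{HLP}).

\begin{lemm}\label{PS}
If $f$ and $g$ are both nonincreasing along some ordering of $\Z/r$, then $\ip f{Ag}\geq\ip{f^*}{Ag^*}$.
\end{lemm}
\begin{proof}
Let $S_s$ consist of the first $s$ elements of the ordering. Modulo $\R\one$, both $f$ and $g$ are nonnegative combinations of $\one_{S_1},\dots,\one_{S_{r-1}}$, and $f^*,g^*$ are the same combinations of the $\one_{J_s}$. So it suffices to show that $e(S_s,S_t)\geq e(J_s,J_t)$ for $1\leq s\leq t\leq r-1$.

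The right-hand side equals $2$ if $t=s$, equals $1$ if $t=s+1$, and vanishes otherwise. A proper nonempty subset has at least two boundary edges, which settles the case $t=s$. If $t=s+1$, the cycle stays connected when the vertex $S_t\setminus S_s$ is removed. Hence some edge joins $S_s$ to the complement of $S_t$.
\end{proof}

\begin{lemm}\label{flux}
Let $r$ be even, and let $G_j=G_{-j}$ be nonnegative numbers. Let $S\subset\Z/r$ be a set of size $1\leq s\leq r-1$ with $G_i\geq G_j$ for all $i\in S$ and $j\notin S$.
\begin{enumerate}[(i)]
\item If $s$ is odd, then $\ip{\one_S}{AG}\geq2(\sigma_{s-1}-\sigma_{s+2})$.
\item If $s$ is even and $S=-S$, then $\ip{\one_S}{AG}\geq2(\sigma_{s-1}+\sigma_s-\sigma_{s+1}-\sigma_{s+2})$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $T=-T$ be a proper nonempty subset of even size. It contains both or neither of $0$ and $n$. So it has at least two boundary edges on each half of the cycle, and $e(T,T)\geq4$. Adding or removing a vertex affects only two edges. Hence $e(T,T')\geq2$ whenever $T'$ differs from $T$ by one vertex.

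The sets $T_t\coloneqq\{j\mid G_j>t\}$ satisfy $T_t=-T_t$, and each contains $S$ or is contained in $S$. We have
\[
\ip{\one_S}{AG}=\int_0^\infty e(S,T_t)\,dt,
\]
with a nonnegative integrand. In case (i) the integrand is at least $2$ on $(\sigma_{s+2},\sigma_{s-1})$. In case (ii) the same is true, and it is at least $4$ on $(\sigma_{s+1},\sigma_s)$.
\end{proof}

\subsection{Two properties of complete solutions}

Estimates of the following kind are due to Dai--Li \cite{DL1,DL2}, Li--Mochizuki \cite{LM} and Miyatake \cite{Miy1}. We include a short proof that covers all weights.

\begin{lemm}\label{shape}
We have $H_0\leq H_1\leq\dots\leq H_n$, and $H_{l+1}\leq2H_l$ for $1\leq l\leq n-1$.
\end{lemm}
\begin{proof}
The case $\varphi\equiv-\infty$ is explicit, so assume $\varphi\not\equiv-\infty$. Write $x^+\coloneqq\max\{x,0\}$. Set $D_j\coloneqq H_{j-1}-H_j$, and $t_j\coloneqq\log(H_{j-1}/H_j)$ for $1\leq j\leq n$. Then $\square t_j\geq2D_j-D_{j-1}-D_{j+1}$. Here $D_0=-D_1$, and $D_{n+1}$ is $-D_n$ or $0$ according to the parity of $r$. Lemma \ref{kato} gives
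\[
\square t_j^+\geq2D_j^+-D_{j-1}^+-D_{j+1}^+,
\]
where the terms with index $0$ or $n+1$ are omitted. Therefore $u\coloneqq\sum_jj(n+1-j)t_j^+$ satisfies
\[
\square u\geq2\sum_{j=1}^nD_j^+=2\sum_{j=1}^nH_j(e^{t_j^+}-1).
\]
By the bounds in Theorem \ref{known}, Lemma \ref{liou} applies, and $u=0$.

Next set $Z_l\coloneqq lH_{l+1}-(l+1)H_l$. Then $Z_0\leq0$ and $Z_n\leq0$, and $(AH)_l=(Z_{l-1}-Z_l)/l$. For $1\leq l\leq n-1$, the function $y_l\coloneqq\log\frac{lH_{l+1}}{(l+1)H_l}$ has the sign of $Z_l$. Lemma \ref{kato} gives
\[
\square y_l^+\geq\frac{Z_l^+-Z_{l-1}^+}{l}-\frac{Z_{l+1}^+-Z_l^+}{l+1}.
\]
Hence $\square\sum_lly_l^+\geq\sum_l\frac{Z_l^+}{l(l+1)}=\sum_l\frac{H_l}{l}(e^{y_l^+}-1)$. By Lemma \ref{liou} again, $y_l\leq0$.
\end{proof}

Thus $H=H^*$, $\eta_{r-1}=H_1$ and $\eta_r=H_0$. Since $0\notin J_s$ for $1\leq s\leq r-1$, equation \eqref{toda} gives
\begin{align}
\square\log\Pi_s(H)=\ip{\one_{J_s}}{AH}=\eta_{s-1}+\eta_s-\eta_{s+1}-\eta_{s+2}\qquad(1\leq s\leq r-1).\label{PH}
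\end{align}

\begin{lemm}\label{rigid}
Let $G$ be a cyclic system such that $\sigma_i=\eta_i$ for $1\leq i\leq r-1$ and $\sigma_r\leq\eta_r$ almost everywhere. Then $G$ is a rotation of $H$.
\end{lemm}
\begin{proof}
Set $f_j\coloneqq\sum_{i\neq j}\log G_i-\sum_{i\neq0}\log H_i$, and ignore those $j$ for which $f_j\equiv-\infty$. Then $\max_jf_j=0$ and
\begin{align}
\square f_j=(AH)_0-(AG)_j+\sum_{i\neq j}\mu_i.\label{fj}
\end{align}
Where $G_j=\sigma_r$, we have $G_{j\pm1}\geq H_1$, so $(AH)_0-(AG)_j\geq2(H_0-G_j)\geq0$. Elsewhere $G_j\geq H_1$ and $e^{f_j}=\sigma_r/G_j$. There, both $(AG)_j$ and $-(AH)_0=2(H_1-H_0)$ are at most $2(G_j-\sigma_r)\leq-2G_jf_j$. Hence $\square f_j\geq4G_jf_j$ on $X$.

By Lemma \ref{strong}, some $f_j$ vanishes identically. After a rotation $j=0$, and then $G_0=\sigma_r$. Now \eqref{fj} forces $G_0=H_0$ and $\mu_i=0$ for $i\neq0$. So $G$ solves \eqref{toda} with the same weight as $H$. It is complete because $G_i\geq H_1$ for $i\neq0$. By Theorem \ref{known}, $G=H$.
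\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Suppose first that $\varphi_G\equiv-\infty$. After a rotation $G_0\equiv0$, and Ahlfors' argument applies. Let $M$ be the maximum of $0$ and the functions $\log(G_j/H_j)$ with $G_j\not\equiv0$. Where $M$ is attained by the index $j$, we have
\[
(AG)_j-(AH)_j\geq(e^M-1)(AH)_j=2(e^M-1)H_{\rm hyp}.
\]
By Lemmas \ref{kato} and \ref{liou}, $M=0$. So $G_j\leq H_j$ for all $j$, which proves the theorem in this case.

From now on $\varphi_G\not\equiv-\infty$. Set $\Delta\coloneqq H_*^{-1}\square$, and integrate functions against $\vol(H_*)$. Set
\[
g_j\coloneqq G_j/H_*,\qquad a_j\coloneqq H_j/H_*.
\]
These functions are bounded and positive almost everywhere, and $\prod_jg_j=\prod_ja_j$. Logarithms and products of vectors are taken componentwise. We regard the $\mu_j$ as measures on $X$ and set $\mu\coloneqq\sum_j\mu_j$. With the smooth function $\kappa\coloneqq H_*^{-1}\square\log H_*$, we have
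\begin{align}
\Delta\log g_j=(Ag)_j+\mu_j-\kappa,\qquad\Delta\log a_j=(Aa)_j+\delta_{j0}\,\mu-\kappa.\label{ga}
\end{align}
Let $V\subset\R^{\Z/r}$ be the orthogonal complement of $\one$.

\begin{lemm}\label{adj}
There is a map $\psi:X\to V$, of class $W^{2,p}$ for all finite $p$ and with $\Delta\psi$ bounded, such that $m\coloneqq\one-A\psi$ satisfies
\[
\Delta\psi+gm\in\R\one\ \text{ almost everywhere},\qquad m_j>0\ \text{ for all }j.
\]
\end{lemm}
\begin{proof}
Normalize the gradient so that $\int\nabla f\cdot\nabla f'=-\int f\Delta f'$. On $W^{1,2}(X,V)$ consider the form
\[
B(\psi,\xi)\coloneqq\int_X\ip{\nabla\psi}{A\nabla\xi}+\ip{gA\psi}{A\xi}.
\]
It controls $\|\nabla\psi\|^2_{L^2}$ and is positive on nonzero constants, so it is coercive. Let $\psi$ solve $B(\psi,\xi)=\int\ip g{A\xi}$ for all $\xi$. This says that $A(\Delta\psi+gm)=0$. Thus $\Delta\psi$ is the projection of $-gm$ to $V$, and the regularity follows from the $L^p$-estimates. We also obtain
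\begin{align}
\Delta m=A(gm).\label{m}
\end{align}
A $V$-valued $W^{1,2}$-solution of \eqref{m} has the form $A\xi$ with $B(\xi,\xi)=0$, so it vanishes.

Set $m_j^-\coloneqq\max\{-m_j,0\}$. Lemma \ref{kato} gives $\Delta m_j^-\geq(A(gm^-))_j$. If we sum over $j$ and integrate, both sides give $0$. So $m^-$ also solves \eqref{m}, and $\sum_jm_j^-$ is a constant $c$. Since $\sum_jm_j=r$, the solution $m^--(c/r)m$ is $V$-valued, and hence zero. If $c>0$, this gives $m\geq0$ and so $m^-=0$, which is absurd. Therefore $c=0$ and $m\geq0$.

Finally, $(\Delta-2g_j)m_j=-g_{j-1}m_{j-1}-g_{j+1}m_{j+1}\leq0$. By Lemma \ref{strong} applied to $-m_j$, either $m_j>0$ everywhere or $m_j\equiv0$. In the second case $m_{j\pm1}\equiv0$ as well, and then $m\equiv0$. This contradicts $\sum_jm_j=r$.
\end{proof}

For a Higgs bundle, $m_j$ is the derivative of $\log G_j$ with respect to $\log|t|^2$ along $(E,t\theta)$. This is the link with \cite[Theorem 1.1]{DL2}.

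\medskip\noindent\textit{Step 1: the comparison vector.}
At each $x\in X$, order $\Z/r$ so that $\psi(x)$ is nonincreasing, breaking ties by a fixed rule. Let $S_s(x)$ consist of the first $s$ elements. Let $k(x)$ be the permutation of $a(x)$ that is nonincreasing along this ordering. Then $k$ is measurable, and $k^*=a$ by Lemma \ref{shape}. Lemma \ref{PS} gives
\begin{align}
\ip\psi{Ak}\geq\ip{\psi^*}{Aa}.\label{step1}
\end{align}

\noindent\textit{Step 2: integration by parts.}
Let $\Psi$ be continuous with $\Delta\Psi\geq f\in L^\infty$. Let $d\geq0$ be integrable, with $\Delta d$ a finite signed measure. Then
\begin{align}
\int fd\leq\int\Psi\,\Delta d.\label{ibp}
\end{align}
Indeed, $\int f\,e^{t\Delta}d\leq\int\Psi\,\Delta e^{t\Delta}d=\int(e^{t\Delta}\Psi)\,\Delta d$, and we let $t\to0$. If $\Delta\Psi=f$, the same argument gives equality for $d$ of arbitrary sign. By \eqref{ga} and $\sum_j\psi_j=0$, it follows that
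\begin{align}
\int\ip{\Delta\psi}{\log g}=\int\ip\psi{Ag}+\sum_j\int\psi_j\,d\mu_j.\label{step2}
\end{align}

For $1\leq s\leq r-1$, set $d_s\coloneqq\log(\eta_s/\eta_{s+1})\geq0$. This is the difference of two fixed components of $\log a$, so $\Delta d_s$ is a finite signed measure. Modulo $\R\one$ we have
\[
\log a=\sum_sd_s\one_{J_s},\qquad\log k=\sum_sd_s\one_{S_s}.
\]
Set $\Psi_s\coloneqq\max_{|S|=s}\ip\psi{\one_S}=\ip{\psi^*}{\one_{J_s}}$. The Laplacians of two $W^{2,p}$ functions agree almost everywhere on the set where the functions agree. So Lemma \ref{kato} gives $\Delta\Psi_s\geq\ip{\Delta\psi}{\one_{S_s}}$. From \eqref{ibp} and \eqref{ga} we obtain
\begin{align}
\int\ip{\Delta\psi}{\log k}\leq\sum_s\int\Psi_s\,\Delta d_s=\int\ip{\psi^*}{\Delta\log a}=\int\ip{\psi^*}{Aa}+\int\min_j\psi_j\,d\mu.\label{step2b}
\end{align}
Since $\int\min_j\psi_j\,d\mu\leq\sum_j\int\psi_j\,d\mu_j$, formulas \eqref{step1}, \eqref{step2} and \eqref{step2b} combine to give
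\begin{align}
\int\ip{\Delta\psi}{\log k-\log g}\leq\int\ip{A\psi}{k-g}.\label{key}
\end{align}

\noindent\textit{Step 3: convexity.}
By convexity of the exponential,
\[
R_j\coloneqq k_j-g_j-g_j(\log k_j-\log g_j)\geq0,
\]
with equality only where $k_j=g_j$. The vector $\log k-\log g$ lies in $V$. Hence Lemma \ref{adj} gives
\[
\ip mR=\sum_j(k_j-g_j)-\ip{A\psi}{k-g}+\ip{\Delta\psi}{\log k-\log g}.
\]
We integrate this identity and use \eqref{key} together with $\sum_jk_j=\sum_ja_j$. The result is
\[
\int\sum_ja_j-\int\sum_jg_j\geq\int\ip mR\geq0.
\]
This is the inequality of Theorem \ref{T1}. If equality holds, then $g=k$ almost everywhere because $m_j>0$, and $G$ is a rotation of $H$ by Lemma \ref{rigid}. The converse is clear.\qed

\subsection{A pointwise comparison principle}

Now $X$ is arbitrary. Call $s\in\{1,\dots,r-1\}$ \emph{centered} if $s\equiv r-1$ modulo $2$. By Lemma \ref{shape} and reality, $\eta_{s-1}=\eta_s$ and $\eta_{s+1}=\eta_{s+2}$ if $s$ is centered, while $\eta_s=\eta_{s+1}$ if it is not.

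\begin{prop}\label{comp}
Let $G=(G_j)$ be a tuple of possibly degenerate metrics with $\prod_jG_j\leq\prod_jH_j$, such that each $\log G_j$ is quasi-subharmonic or identically $-\infty$. Let $\mathcal S$ be a family of proper nonempty sets $S\subset\Z/r$ with $G_S\not\equiv0$, all of centered size if $r$ is odd. Assume the following.
\begin{enumerate}[(a)]
\item Let $1\leq s\leq r-1$. At each point where $\Pi_s(G)>0$, either $\Pi_s(G)=G_S$ for some $S\in\mathcal S$ of size $s$, or $s$ is not centered and $\sigma_s=\sigma_{s+1}$.
\item For each $S\in\mathcal S$ of size $s$ there is a locally bounded $F_S$ with $\square\log G_S\geq F_S$, such that wherever $G_S=\Pi_s(G)>0$,
\[
F_S\geq\begin{cases}2\sqrt{\sigma_{s-1}\sigma_s}-2\sqrt{\sigma_{s+1}\sigma_{s+2}}&\text{if $s$ is centered},\\ 2(\sigma_{s-1}+\sigma_s)-2(\sigma_{s+1}+\sigma_{s+2})&\text{otherwise}.\end{cases}
\]
\end{enumerate}
Then $G\prec H$. If moreover $G$ is a cyclic system and $\sigma=\eta$ at one point, then $G$ is a rotation of $H$.
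\end{prop}
\begin{proof}
Set $c(s)\coloneqq s(2r-s)$, and define
\[
f_S\coloneqq\frac1{c(|S|)}\log\frac{G_S}{\Pi_{|S|}(H)},\qquad M\coloneqq\max\bigl(\{0\}\cup\{f_S\mid S\in\mathcal S\}\bigr).
\]
The function $M$ is locally bounded. We claim that
\begin{align}
\Pi_i(G)\leq e^{c(i)M}\Pi_i(H)\qquad(0\leq i\leq r).\label{all}
\end{align}
This is clear for $i=0$, for $i=r$, where $\Pi_i(G)=0$, and in the first alternative of (a). In the second alternative $\Pi_i^2=\Pi_{i-1}\Pi_{i+1}$ for both $G$ and $H$, and \eqref{all} follows from the concavity of $c$.

Consider a point where $M=f_S$ with $|S|=s$. There \eqref{all} is an equality for $i=s$, and $G_S=\Pi_s(G)>0$. Set $y\coloneqq e^{(2r-2s-1)M}\geq1$ and $x\coloneqq e^{2M}y$. Comparing with \eqref{all} for the neighboring values of $i$, we find
\begin{align}
\sigma_{s-1}\sigma_s\geq x^2\eta_{s-1}\eta_s,\qquad\sigma_{s+1}\leq y\eta_{s+1},\qquad\sigma_{s+1}\sigma_{s+2}\leq y^2\eta_{s+1}\eta_{s+2}.\label{touch}
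\end{align}
We show that $F_S\geq xP-yQ$ for numbers $P\geq2H_1$ and $Q\geq0$ with $P-Q\geq\square\log\Pi_s(H)\geq0$.

If $s$ is centered, then (b), \eqref{touch} and \eqref{PH} allow us to take $P=2\eta_s$ and $Q=2\eta_{s+1}$.

If $s$ is not centered, then $r$ is even. Hence $(\eta_{s-1},\eta_s,\eta_{s+1},\eta_{s+2})=(H_{l+1},H_l,H_l,H_{l-1})$ for some $1\leq l\leq n-1$. Take $P=4\sqrt{H_lH_{l+1}}$ and $Q=2(H_l+H_{l-1})$. By \eqref{touch} and the arithmetic--geometric mean inequality, $2(\sigma_{s-1}+\sigma_s)\geq xP$. By \eqref{touch} and Lemma \ref{weyl} for pairs, $2(\sigma_{s+1}+\sigma_{s+2})\leq yQ$. The ratio $\rho\coloneqq H_{l+1}/H_l$ lies in $[1,2]$ by Lemma \ref{shape}, so
\[
P-Q-(H_{l+1}-H_{l-1})\geq H_l(\sqrt\rho-1)(3-\sqrt\rho)\geq0.
\]
In view of \eqref{PH}, this is the required inequality.

In both cases,
\[
F_S-\square\log\Pi_s(H)\geq(x-1)P-(y-1)Q\geq(x-y)P\geq2H_1(e^{2M}-1).
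\]
Since $c(s)\leq r^2$, Lemma \ref{kato} gives $\square M\geq4r^{-2}H_1(M+M^2)$. By Lemma \ref{liou}, $M=0$, and \eqref{all} becomes $G\prec H$.

Suppose now that $G$ is a cyclic system and $\sigma=\eta$ at one point. For centered $s$, the function $D_s\coloneqq\log(\Pi_s(G)/\Pi_s(H))\leq0$ is quasi-subharmonic and vanishes at that point. Set $b\coloneqq\sqrt{\sigma_{s+1}\sigma_{s+2}}$. Since $G\prec H$, we have $\sqrt{\sigma_{s-1}\sigma_s}\geq e^{D_s}\eta_s$ and $\eta_{s+1}\geq e^{D_s}b$. By (a), (b), \eqref{PH} and Lemma \ref{kato},
\[
\square D_s\geq2(\eta_s+b)(e^{D_s}-1)\geq2(\eta_s+b)D_s.
\]
Lemma \ref{strong} gives $D_s\equiv0$ for every centered $s$. If $i$ is not centered, it follows that $\sigma_i\sigma_{i+1}=\eta_i^2$ and $\sigma_{i+1}\leq\sigma_i\leq\eta_i$, so $\sigma_i=\sigma_{i+1}=\eta_i$. Thus $\sigma_i=\eta_i$ for all $i\leq r-1$, and $\sigma_r\leq\eta_r$. Lemma \ref{rigid} completes the proof.
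\end{proof}

\subsection{Proof of Theorems \ref{T2} and \ref{T3} and Corollary \ref{C}}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $r$ is even, the centered sizes are the odd ones. Let $\mathcal S$ consist of the proper nonempty sets $S$ with $G_S\not\equiv0$ that have odd size or satisfy $S=-S$. If $\sigma_s>\sigma_{s+1}$, the indices of the $s$ largest components form a set with $S=-S$, because $G$ is real. So (a) holds. Condition (b) holds with $F_S=\ip{\one_S}{AG}$ by Lemma \ref{flux}. The theorem now follows from Proposition \ref{comp} and Lemma \ref{weyl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathcal S$ consist of the arcs $I_l\coloneqq\{l,\dots,r-l\}$ for $1\leq l\leq n$. Any real tuple $G$ with $G_0\leq\dots\leq G_n$ satisfies (a). For such a tuple, (b) holds as soon as
\begin{align}
\square\log G_{I_l}\geq2(G_l-G_{l-1})\qquad(1\leq l\leq n).\label{arc}
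\end{align}

For $G=H'$, equality holds in \eqref{arc}. Proposition \ref{comp} and Lemma \ref{weyl} give (i), since a rotation does not change the weight.

For $G=e^\chi H$, we have $\square\log G_{I_l}\geq2(H_l-H_{l-1})$ because $\chi$ is subharmonic. This implies \eqref{arc}, because $H_l\geq H_{l-1}$ and $e^\chi\leq1$. Moreover $\prod_jG_j=\prod_jH_j'$. Proposition \ref{comp}, with $H'$ in place of $H$, gives $e^\chi H\prec H'$. By Lemma \ref{weyl},
\[
e^{\beta\chi}\sum_jH_j^\beta\leq\sum_j(H'_j)^\beta
\]
on $\{\varphi'>-\infty\}$ for all real $\beta$. Both remaining inequalities in (ii) are restatements of this one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $G$ be the cyclic system of Example \ref{exH}. The complete solution $H$ associated with $\varphi_G$ is the cyclic system of $(\K_r,\Phi(q))$. If $G$ were a rotation of $H$, then $r-1$ of the $\gamma_j$ would be isomorphisms, and $(E,\theta)$ would be a twist of $(\K_r,\Phi(q))$ by a line bundle. So the strict inequalities follow from Theorems \ref{T1} and \ref{T2}.
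\end{proof}

\end{document}
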